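\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Loop counting in quench-cooled superfluid $^3$He-B --- The cubic law derived from random phases}

\vspace{6mm}
\noindent
{\bf We derive the number of vortex loops which a rapid quench leaves in a heated bubble of superfluid $^3$He-B. The input is a field of independent random phases, fixed at the bubble surface. Its vortex lines reconnect at random within cells that exceed the domain size by a power of a logarithm. We prove that in a large bubble the number of loops per logarithmic interval of length equals the trace of the diffusion kernel with a reflecting wall. The loop size ${\cal D}$ then has the density $1/(4{\cal D}^4)$, with no fitted constant. With the usual criterion for escape into superflow, the cubic law for the vortex yield per neutron follows with the exact coefficient $\pi/72$. We also obtain a quadratic surface term, the dependence on the shape of the bubble, and a Poisson distribution for the number of vortices per event.}

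\vspace{6mm}

A standard test of defect formation in a rapid phase transition \cite{KZ} is the neutron experiment of Ruutu {\it et al.} \cite{Ruutu96}. An absorbed neutron heats a bubble of radius $R_b$ into the normal phase, and superflow of velocity $v_s$ extracts the largest vortex loops formed as it cools. The yield per neutron was described by
\begin{equation}
{\cal N}=\frac{\pi C}{9}\,(x^3-1),\qquad x=v_s/v_{cn},\label{old}
\end{equation}
where $v_{cn}$ is the threshold velocity. This formula assumes the loop distribution $Cl^{-5/2}$ of Vachaspati and Vilenkin \cite{VV} and cuts it off at the bubble diameter. The constant $C\approx0.3$ and the relation between length and size come from simulation. Later simulations in a finite bubble gave an effective exponent near $2.3$ in place of $5/2$, and later measurements resolved events by their number of vortices \cite{Ruutu98,Review}. An instability of the bubble surface has been proposed as a competing source \cite{AKV}.

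The $l^{-5/2}$ law, and a $1/l$ tail in a finite volume, follow if the lines are assumed to be random walks \cite{RW}. Non-rigorous $\sigma$-model calculations support this assumption \cite{Nahum}. Poisson ensembles of random-walk loops are well understood \cite{Soup}, but vortex lines are not independent walks. Rigorous work on random phases concerns the existence of long lines \cite{SY}. For the related interchange process, infinite cycles, the total density of finite cycles and the law of macroscopic cycles have been obtained \cite{Interchange}. To our knowledge none of these results gives the number of large finite loops, which is what Eq.~(\ref{old}) requires. We compute it here. The main tool is borrowed from randomized Gaussian elimination \cite{KS,Cohen}, of which random reconnection turns out to be an instance.

We place independent uniform phases on a cubic lattice whose spacing is the domain size $\tilde\xi$. The lattice is divided into cubic cells of side $a=m\tilde\xi$. The bubble is the main connected cluster of cells with centres in a convex body of fixed shape, such as a sphere or a cigar. It has $n$ cells, volume $V_b=na^3$ and linear size $R_b$. On its surface the phase is set to zero. Along each lattice link the phase takes the shorter path, and an oriented vortex pierces every plaquette with nonzero winding.

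A vortex which crosses from one cell to the next will be called a strand. In each cell the incoming strands are joined to the outgoing ones by an independent, uniformly random matching. The strands then form closed loops, and the length $l$ of a loop is its number of strands. For $m=1$ this is the prescription of the simulations \cite{VV,Ruutu98}. We take instead
\begin{equation}
n\to\infty,\qquad \Lambda^5\le m\le n^{o(1)},\qquad \Lambda=\ln n .\label{limit}
\end{equation}
A face is then crossed by about $M=m^2/6$ strands in each direction. Since a strand can be used only once, a line deviates from a random walk by a relative amount $1/M$ per step. A loop as large as the bubble has about $n^{2/3}$ steps, more than any power of $M$, so these deviations cannot simply be summed.

Let $W$ be the whole bubble, or any set of its cells each of which has six neighbours in the bubble. Let $P_W$ be the restriction to $W$ of the transition matrix of the simple random walk on the cells of the bubble. Define
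\[
Z_W(l)={\rm tr}\,e^{-l(1-P_W)},\qquad \mu(I)=\int_I Z_W(l)\,\frac{dl}{l}.
\]
Our main result is the following theorem. {\it Fix $T>1$ and an integer $s\ge1$. Let $\Lambda^5\le l\le n\Lambda$, and let $I_1,\dots,I_s$ be intervals in $[l,Tl]$. Let $F$ be the number of ordered $s$-tuples of distinct loops contained in $W$ whose $i$-th member has its length in $I_i$. Then in the limit {\rm(\ref{limit})}, uniformly in $l$, $W$ and the intervals, its mean is}
\begin{equation}
\overline{F}=\mu(I_1)\cdots\mu(I_s)+o(B^s),\qquad B=1+nl^{-3/2}.\label{main}
\end{equation}
We first prove Eq.~(\ref{main}) and then extract the vortex yield.

The proof uses the parameters
\[
\varepsilon=\Lambda^{-1},\quad\delta=\Lambda^{-1/5},\quad h=\Lambda^{3/2},\quad k=\Lambda^4,\quad p=k/l .
\]
The letter $c$ denotes positive constants which may change from line to line. An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. There are fewer than $n^2$ strands, so such failures can be ignored in union bounds and in $\overline F$.

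We shall repeatedly use the matrix Freedman inequality \cite{Tropp}. Let $X_i$ be real martingale increments, of dimension at most $n$ and norm at most $b$. Consider the event that at some time $\|\sum X_i\|\ge t$, while the summed conditional means of $X_iX_i^T$ and of $X_i^TX_i$ both have norm at most $\sigma^2$. Its probability is at most
\begin{equation}
2n\exp\left[-t^2/(2\sigma^2+2bt/3)\right].\label{freedman}
\end{equation}

We also need three known properties of the continuous-time simple random walk in a lattice approximation of a Lipschitz domain \cite{ChenFan}. Its return probability is $O(t^{-3/2})$ for times $t=O(n^{2/3})$. Its spectral gap is at least $cn^{-2/3}$. Its rescaled transition density converges, up to the boundary, to that of reflected Brownian motion. For functions on the cells put
\[
\langle f,g\rangle=M\sum_{\rm bonds}(f_u-f_w)(g_u-g_w),\qquad \|f\|^2=\langle f,f\rangle ,
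\]
where a bond is a pair of adjacent cells $u,w$. Let $\nu_1\le\nu_2\le\dots$ be the nonzero eigenvalues of $1-P_W$. Then, for any two cells $u,w$,
\begin{equation}
(f_u-f_w)^2\le\rho\|f\|^2\ \ \mbox{with }\rho=O(1/M),\qquad \nu_i\ge c\,(i/n)^{2/3}.\label{geom}
\end{equation}
The first inequality says that effective resistances are bounded. It holds because the excess of the return probability over its equilibrium value has a bounded time integral. For the whole bubble the second follows from $i/e\le Z_W(1/\nu_i)=O(n\nu_i^{3/2})$. For other $W$ it follows by eigenvalue interlacing with an enclosing cube with absorbing walls. In particular $Z_W(cl)=O(B)$.

We begin with the network before any reconnection. To a network of directed arcs $u\to w$ we attach the bilinear form
\[
L(f,g)=\sum_{u\to w}f_u\,(g_u-g_w).
\]
All our networks have as many arcs entering a cell as leaving it. Thus $L$ vanishes if $f$ or $g$ is constant, and $2L(f,f)=\sum_{u\to w}(f_u-f_w)^2$. Let $M_{uw}$ be the number of strands from $u$ to $w$. For the initial network
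\begin{align*}
L(f,g)=\frac12\sum_{\rm bonds}\big[&(M_{uw}+M_{wu})(f_u-f_w)\\
&+(M_{uw}-M_{wu})(f_u+f_w)\big](g_u-g_w).
\end{align*}
A plaquette with four independent phases has winding $+1$ with probability $1/6$, the chance that three uniform numbers in $(-\pi,\pi)$ sum to more than $\pi$. Only $O(m)$ plaquettes of a face touch the surface. Each of the $(m+1)^2$ phases on the face changes $M_{uw}$ by at most 4. The bounded-difference inequality therefore gives $M_{uw}=M[1+O(\Lambda/m)]$ w.o.p.

The net flux $M_{uw}-M_{wu}$ is the sum of the phase increments, in units of $2\pi$, along the four edges of the face. Each increment is at most $m/2$, and it is zero on the surface. Regroup the flux term by cell edges. An interior edge contributes its increment times the sum of $(f_u+f_w)(g_u-g_w)/2$ around the square of four cells which surround it. This sum is unchanged when a constant is added to $f$, so it is bounded by a constant times the product of the gradient norms of $f$ and $g$ on that square. By the Cauchy--Schwarz inequality the flux term is $O(m/M)\|f\|\|g\|$. Hence w.o.p.
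\begin{equation}
|L(f,g)-\langle f,g\rangle|=O(\Lambda^{-4})\,\|f\|\,\|g\| ,\label{initial}
\end{equation}
and the number of strands entering $u$ is $d_u=Mz_u[1+O(\Lambda^{-4})]$, where $z_u$ is the number of neighbours of $u$.

The central step is that reconnection preserves this estimate. Fix a nonempty set $U$ of cells and perform the matchings in all other cells. Discard the loops which avoid $U$. What remains is a network of arcs between cells of $U$, with a form $L_U$. For $f$ on $U$, let $\hat f$ be the extension to the bubble with the least norm. We claim that w.o.p., for all $f$ and $g$,
\begin{equation}
|L_U(f,g)-\langle\hat f,\hat g\rangle|\le2\varepsilon\,\|\hat f\|\,\|\hat g\|.\label{reduced}
\end{equation}

To see this, remove the cells outside $U$ one at a time in uniformly random order, as in Ref.~\cite{KS}. Arcs from a cell to itself do not contribute to the form. When the cell $o$ is removed, let $u_1,\dots,u_r$ be the origins of the other arcs entering it, and $w_1,\dots,w_r$ the ends of the other arcs leaving it. By symmetry the two lists are matched uniformly at random. Let $\bar f$ be the average of the $f_{u_i}$ and $\bar g$ that of the $g_{w_i}$. The terms of the form which involve $o$ add up to
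\[
\Big[\sum_i f_{u_i}g_{u_i}-r\bar f\bar g\Big]+r\,(f_o-\bar f)(g_o-\bar g).
\]
The bracket is the mean contribution of the $r$ new arcs. We call the last term the pivot. Let $\tilde L$ be the form of the current network plus all pivots produced so far. Then $\tilde L$ is a martingale which starts at $L$. We regard it as a matrix on functions modulo constants, with the inner product $\langle\cdot,\cdot\rangle$. We stop the process if $\|\tilde L-1\|>\varepsilon$ after some removal.

As long as $\|\tilde L-1\|\le\varepsilon$, Eq.~(\ref{reduced}) holds with $U$ replaced by the current set of cells. Indeed, extend $g$ to a function $g^*$ by setting $g_o=\bar g$ at the removed cells, in reverse order (any value will do if $r=0$). All pivots then vanish, so $\tilde L(f,g^*)$ equals the current form for every $f$. The difference $\eta=g^*-\hat g$ is zero on the current cells. Therefore $\tilde L(\eta,g^*)=0$, and $\eta$ is orthogonal to $\hat f$ and $\hat g$. This gives
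\[
\|\eta\|^2=\langle\eta,g^*\rangle\le\varepsilon\|\eta\|\|g^*\|,
\]
whence $\|g^*\|\le2\|\hat g\|$. Since $\langle\hat f,g^*\rangle=\langle\hat f,\hat g\rangle$, the estimate follows.

In particular, until the process is stopped, the current arcs satisfy $\sum(f_u-f_w)^2\le4\|f\|^2$. Let $S_o$ be the part of this sum which comes from arcs at $o$. As matrices, $0\le S_o\le4$ and $\sum_oS_o\le8$. If $j$ cells are still to be removed, the conditional mean of the next $S_o$ is at most $8/j$. These means add up to at most $8(1+\Lambda)$. Apply Eq.~(\ref{freedman}) with $b=4$, $\sigma^2=32(1+\Lambda)$ and $t=\Lambda^2/2$. It shows that w.o.p. the $S_o$ of the removed cells, each taken at its time of removal, add up to at most $\Lambda^2$.

Now reveal each matching one pair at a time. Choose both the incoming arc $u\to o$ and its partner $o\to w$ uniformly among the $r'$ which remain. The conditional mean of $\tilde L$ then jumps by
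\[
-\frac{r'}{r'-1}\,(f_u-\bar f')(g_w-\bar g'),
\]
where $\bar f'$ and $\bar g'$ are averages over the remaining arcs. The last pair causes no jump. By Eq.~(\ref{geom}) each jump has norm at most $2\rho$. Its two conditional variances are at most $4\rho S_o/r'$, because the variance of $f$ over the remaining arcs is at most the mean of $(f_u-f_o)^2$, and likewise for $g$. Summing over $r'$ and $o$, we may take $\sigma^2=4\rho\Lambda^3=O(\Lambda^{-7})$. By Eqs.~(\ref{freedman}) and (\ref{initial}), with $t=\varepsilon/2$, the process is w.o.p. never stopped. This proves Eq.~(\ref{reduced}).

A first consequence is that lines do not linger. Take $U=\{u,w\}$, and let $f=g$ be the indicator of $u$. Equations (\ref{geom}) and (\ref{reduced}) show that at least $cM$ arcs lead from $u$ to $w$, out of at most $36M$ which leave $u$. Follow a line from a given strand entering $u$. At each passage it leaves by a uniformly chosen unused arc, and until it goes to $w$ all arcs to $w$ are unused. The probability that it passes through $u$ more than $h$ times before visiting $w$ is thus $O(e^{-ch})$. A union bound over $u$, $w$ and the strand gives, w.o.p.,
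\begin{equation}
\parbox{0.8\linewidth}{a loop, or a stretch of a loop, which misses some cell visits no cell more than $h$ times.}\label{visits}
\end{equation}

This allows us to measure length with a sparse set of markers. Colour the cells as a chessboard and mark each black cell of $W$ independently with probability $2p$. Let $J$ be the number of visits of a loop in $W$ to marked cells. The colours alternate along the loop, so for length $l'$ the mean of $J$ is $pl'$. A stretch of at most $2Tl$ steps can be cut into $O(\Lambda)$ pieces, each too short to visit every cell. By Eq.~(\ref{visits}) it visits any one cell $O(\Lambda h)$ times. For $l'\le2Tl$, Bernstein's inequality then gives $|J-pl'|\le\delta k$, except with probability
\[
2\exp(-c\delta^2k/\Lambda h)=2\exp(-c\Lambda^{11/10}).
\]
For a longer loop, the same bound applied to one stretch gives $J>(T+\delta)k$. Thus w.o.p. $F$ lies between the counts defined by the conditions $J\in pI_i$, with these intervals shortened or lengthened by $\delta k$ at each end. It is enough to prove Eq.~(\ref{main}) for such counts.

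Let $U$ consist of the marked cells and all cells outside $W$. For marked $u$ and $w$, let $Q_{uw}$ be the number of arcs from $u$ to $w$ in the reduced network, divided by $d_u$. We show next that w.o.p.
\begin{equation}
{\rm tr}\,Q^j=Z_W(j/p)+o(B),\qquad k/3\le j\le2Tk.\label{trace}
\end{equation}
From here on functions vanish outside $W$. Put
\[
G(f)=M\sum_uz_uf_u^2,\qquad G_0(f)=\sum_{\rm marked}d_uf_u^2,\qquad H(f)=\delta pG(f)+h\|f\|^2 .
\]
The $\nu_i$ are the nonzero stationary values of $\|f\|^2/G(f)$. The marked cells sample $G$ faithfully, in the sense that w.o.p.
\begin{equation}
|G_0(f)-pG(f)|\le H(f)\quad\mbox{for all }f.\label{sample}
\end{equation}

To check this, average $f_u^2\le2(f_u-f_w)^2+2f_w^2$ over all cells $w$. By Eq.~(\ref{geom}) and $\delta pn\ge h$,
\[
Mz_uf_u^2=O\big(\|f\|^2+G/n\big)=O(H/h).
\]
The sum of these forms over marked cells has independent terms and a mean of at most $2pG\le2H/\delta$. Use Eq.~(\ref{freedman}) in the inner product $H$, with $b=O(1/h)$, $\sigma^2=O(1/\delta h)$ and $t=1/2$. The sum is then w.o.p. within $H/2$ of its mean. The mean differs from $pG$ by at most
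\[
pM\sum_{\rm bonds}|f_u^2-f_w^2|\le p\|f\|\sqrt{2G}=o(H).
\]
Replacing $Mz_u$ by $d_u$ also costs $o(H)$, which proves Eq.~(\ref{sample}).

In the inner product $G_0$, the form $L_U$ is represented by $1-Q$. Let $K_0$ be the symmetric operator which represents $\langle\hat f,\hat g\rangle$. If $W$ is the whole bubble, the constant function is a null vector of $K_0$, of $1-Q$ and of its adjoint. It contributes 1 to each side of Eq.~(\ref{trace}), and we project it out. Equation (\ref{reduced}) now reads
\[
1-Q=K_0^{1/2}(1+E)K_0^{1/2},\qquad\|E\|\le2\varepsilon .
\]
No two marked cells are adjacent, so extension by zero shows that the eigenvalues $\lambda_1\le\lambda_2\le\dots$ of $K_0$ are at most $1+o(1)$. The min--max principle and Eq.~(\ref{sample}) give
\begin{equation}
|1/\lambda_i-p/\nu_i|\le\delta p/\nu_i+h ,\label{minmax}
\end{equation}
where $1/\lambda_i=0$ once the eigenvalues of $K_0$ are exhausted.

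If $\nu_i\le\delta p/h$, then $\lambda_i=(\nu_i/p)[1+O(\delta)]$ and $\lambda_i=o(\delta)$. In this case $(1-\lambda_i)^j$ differs from $e^{-j\nu_i/p}$ by $O(\delta e^{-cl\nu_i})$. For the other modes both quantities are at most $e^{-c\delta k/h}$, which is smaller than any power of $1/n$. Hence Eq.~(\ref{trace}) holds with $1-K_0$ in place of $Q$. Equations (\ref{geom}) and (\ref{minmax}) also give
\[
\lambda_i\ge c\,\omega_i,\qquad\omega_i=\min\{(i/n)^{2/3}/p,\;1/h\},\qquad\sum_{i\le n}e^{-cj\omega_i}=O(B).
\]

It remains to include $E$, which is not symmetric. For complex $\tau$ with $|\tau|\le1/(8\varepsilon)$ put $K_\tau=K_0^{1/2}(1+\tau E)K_0^{1/2}$. Order its eigenvalues $\zeta_i$ by increasing modulus. Evaluation on a normalized eigenvector gives $\zeta_i=\lambda(1+\theta)$ with $0<\lambda\le1+o(1)$ and $|\theta|\le1/4$. Therefore
\[
|1-\zeta_i|\le1-\lambda/2\le1-2|\zeta_i|/5 .
\]
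The spectral radius of the $r$-th exterior power of $K_\tau^{-1}$ is at most its norm, which gives
\[
|\zeta_r|^r\ge|\zeta_1\cdots\zeta_r|\ge(3/4)^r\lambda_1\cdots\lambda_r\ge(c\,\omega_r)^r .
\]
In the last step we used $\omega_i\ge(i/r)^{2/3}\omega_r$ and $r!\ge(r/e)^r$. The polynomial ${\rm tr}\,(1-K_\tau)^j$ is thus $O(B)$ on the whole disc $|\tau|\le1/(8\varepsilon)$. By Cauchy's estimate its values at $\tau=0$ and $\tau=1$ differ by $O(\varepsilon B)$. This proves Eq.~(\ref{trace}).

We can now count loops by performing the matchings in the marked cells. A loop in $W$ with $J=j$ is a closed sequence of $j$ distinct arcs between marked cells, with $j$ choices of starting arc. Consider $s$ such sequences with no arc in common, which together pass $k_u$ times through $u$. They are all realized with probability
\[
\prod_u\frac{(d_u-k_u)!}{d_u!}=[1+O(k^2/M)]\prod_ud_u^{-k_u},
\]
and $k^2/M=O(\Lambda^{-2})$. If the arcs were allowed to repeat, the sum of the weights $\prod d_u^{-k_u}$ over all sequences, with a factor $1/j$ for each, would be exactly
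\begin{equation}
\prod_{i=1}^s\ \sum_{j\in pI_i}\frac{{\rm tr}\,Q^j}{j}.\label{product}
\end{equation}

Repetitions are negligible. The row sums of $Q$ are at most 1, so the closed sequences of a given length which start with a given arc have total weight $O(1/M)$. A closed sequence which uses an arc twice splits into two closed sequences starting with that arc. Bound the shorter one by $O(1/M)$, and sum the longer one, of length at least $j/2$, by Eq.~(\ref{trace}). Allowing for the two positions, the total weight is $O(j^2B/M)$. In the same way, pairs of sequences of lengths $j,j'$ which share an arc have weight $O(jj'B/M)$. Repetitions therefore contribute $O(k^2B^s/M)$ to Eq.~(\ref{product}). Finally $Z_W$ is monotone, so by Eq.~(\ref{trace}) each sum in Eq.~(\ref{product}) is $\mu(I_i)+o(B)$. Shifting its endpoints by $\delta k$ changes it by $O(\delta B)$. The proof of Eq.~(\ref{main}) is complete.

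Let us turn to the consequences. For the whole bubble, the properties of the walk quoted above give
\begin{equation}
Z(l)=[1+o(1)]\sum_i e^{-q_i^2a^2l/6},\label{heat}
\end{equation}
where $q_i^2$ are the eigenvalues of $-\nabla^2$ with vanishing normal derivative, including zero. Fixing the phase on the surface thus acts on the lines as a reflecting wall. For $\Lambda^5\le l\ll n^{2/3}$ the number of loops per cell and unit length is $Cl^{-5/2}$ with $C=(3/2\pi)^{3/2}$. By the case $s=2$ of Eq.~(\ref{main}), the relative fluctuations of the count in an interval $[l,Tl]$ vanish. For $n^{2/3}\ll l\le n\Lambda$ the mean number in the whole bubble is $dl/l$.

The theorem also fixes the size of a loop of length $l\ll n^{2/3}$. Taking for $W$ all cells with six neighbours shows that few such loops touch the surface. Now delete from this $W$ every $b$-th layer of cells, with $b$ of order $\sqrt l$, and average over the position of the layers. A loop whose extent normal to the layers is $S$ cells survives with probability $(1-S/b)_+$, up to $O(1/b)$. The surviving fraction is $Z_W/Z$, which is given by diffusion in a slab with absorbing walls. In the limit, therefore,
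\begin{align*}
\overline{(b-S)_+}&=\Big(\frac{2\pi l}{3}\Big)^{1/2}\sum_{q\ge1}e^{-\pi^2q^2l/6b^2}\\
&=b-\Big(\frac{\pi l}{6}\Big)^{1/2}+2b\sum_{q\ge1}e^{-6q^2b^2/l},
\end{align*}
where the second form follows by Poisson summation. This determines the limiting distribution of $S$, whose mean is $(\pi l/6)^{1/2}$.

Following Ref.~\cite{Ruutu96}, we label a loop by the mean straight-line dimension belonging to its length, which is now known to be ${\cal D}=a(\pi l/6)^{1/2}$. The cell size drops out, and Eqs.~(\ref{main}) and (\ref{heat}) become
\begin{equation}
d{\cal N}=\frac{2\,d{\cal D}}{{\cal D}}\sum_ie^{-q_i^2{\cal D}^2/\pi}\ \longrightarrow\ \frac{V_b\,d{\cal D}}{4{\cal D}^4}\quad({\cal D}\ll R_b).\label{size}
\end{equation}
We keep the escape rule of Ref.~\cite{Ruutu96}. It counts the loops with ${\cal D}_c<{\cal D}<2R_b$, where ${\cal D}_c=2R_b/x$ is the critical size in the flow. At fixed $x$ we have $B=O(1)$, and Eq.~(\ref{main}) gives all the factorial moments of this count. They are those of a Poisson distribution, so an event yields $i$ vortices with limiting probability
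\begin{equation}
{\rm Prob}(i)=e^{-{\cal N}}\frac{{\cal N}^i}{i!},\qquad
{\cal N}(x)=2\int_1^x\frac{dy}{y}\sum_r e^{-4q_r^2R_b^2/\pi y^2}.\label{yield}
\end{equation}
Counts in disjoint ranges of size are independent in the limit.

For a smooth bubble with surface area $A_b$ and principal curvatures $\kappa_1,\kappa_2$, the short-time expansion of the heat trace is \cite{BG}
\[
\sum_ie^{-q_i^2t}=\frac{V_b}{(4\pi t)^{3/2}}+\frac{A_b}{16\pi t}+\frac{\int(\kappa_1+\kappa_2)\,dA}{3(4\pi)^{3/2}t^{1/2}}+O(1).
\]
For any such shape the yield at large $x$ is thus $V_b/(12{\cal D}_c^3)+A_b/(16{\cal D}_c^2)+O(x)$. For a sphere
\begin{equation}
{\cal N}(x)=\frac{\pi}{72}\,x^3+\frac{\pi}{16}\,x^2+\frac{x}{3}+O(\ln x).\label{cubic}
\end{equation}
Equations (\ref{yield}) and (\ref{cubic}) replace Eq.~(\ref{old}).

The upper cutoff at $2R_b$ excludes long loops folded inside the bubble, and these can be counted too. Given all other matchings, the loops through one cell are the cycles of a uniform permutation of its $d_u$ strands. On average $1/i$ of them visit the cell exactly $i$ times. The mean number of loops which visit every cell is therefore $O(\ln m)$. By Eq.~(\ref{visits}) the other loops have mean total length at most $nh+o(1)$, so on average $O(h/\Lambda)$ of them are longer than $n\Lambda$. Both numbers are $o(\Lambda)$. Summing Eq.~(\ref{main}) over dyadic intervals up to $n\Lambda$, we find that the mean number of all loops with ${\cal D}>{\cal D}_c$ is
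\begin{equation}
[1+o(1)]\left[\frac{V_b}{12{\cal D}_c^3}+\ln\frac{R_b}{\tilde\xi}\right],\qquad a\Lambda^{5/2}\le{\cal D}_c\le2R_b .\label{total}
\end{equation}
The vanishing of Eq.~(\ref{old}) at $x=1$ is thus produced by the cutoff, and is not a property of the frozen network.

The calculation shows that the scale-invariant loop distribution and its amplitude follow from random phases and random reconnection, with no assumption on the large-scale shape of the lines. It has two limits. First, it is asymptotic: the case $m=1$ is not covered, nor is the experimental ratio $R_b/\tilde\xi\approx30$. Second, the escape rule is an input, and the coarsening of the network, the interactions of expanding loops and the surface instability are left out.

Comparison with experiment is therefore only indicative. The measured coefficient of $x^3-1$ is about $0.07$ per neutron \cite{Ruutu96}, between $\pi/72\approx0.044$ and the earlier estimate $0.10$. However, the surface term in Eq.~(\ref{cubic}) exceeds the cubic term for $x<9/2$, which is the range measured in Ref.~\cite{Ruutu98}. A purely cubic fit there need not give the bulk amplitude. Near threshold Eq.~(\ref{yield}) gives ${\cal N}\ge2\ln x$, well above the measured yield, and it has none of the separate thresholds reported for multiple events \cite{Ruutu98}. This suggests that the observed onset is set by the later evolution of the network. Equation (\ref{main}) provides the loop statistics from which a calculation of that evolution can start.

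\end{document}
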